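\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\ti}{\tilde\imath}
\newcommand{\tj}{\tilde\jmath}

\begin{document}

\title{Twisted Yangians and Parabolic Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
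Khoroshkin and Nazarov constructed a functor from modules over
$\fsp_{2m}$ or $\fso_{2m}$ to modules over an extended twisted Yangian.
They proved that, on nilpotent coinvariants, it turns parabolic
induction into a tensor product. We give a short proof of this theorem
for arbitrary inducing modules. On the coinvariants the matrix of
generators of the Lie algebra becomes block triangular, and its three
diagonal blocks produce the three factors of the coaction.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This article concerns a functor introduced by S.\,Khoroshkin and
M.\,Nazarov in \cite{KN2}. Its prototype is the composition $\cE_l$ of the
functors of I.\,Cherednik and V.\,Drinfeld, studied in \cite{A,KN1}.
That composition assigns to a $\gl_l$-module $U$ its tensor product with the
ring of polynomials on $\CC^l\ot\CC^n$, equipped with commuting actions of
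$\gl_l$ and of the \textit{Yangian} $\rY(\gl_n)$.

Now let $(\ff_m,\fg_n)$ be one of the dual pairs $(\fsp_{2m},\fso_n)$ and
$(\fso_{2m},\fsp_n)$. The functor $\cF_m$ of \cite{KN2} tensors an
$\ff_m$-module $V$ with the polynomials on $\CC^m\ot\CC^n$. The result carries
commuting actions of $\ff_m$ and of a central extension $\rX(\fg_n)$ of the
\textit{twisted Yangian} of G.\,Olshanski \cite{O}. Let $V\boxtimes U$ be the
$\ff_{m+l}$-module parabolically induced from $V\ot U$. Theorem~3.1 of
\cite{KN2} identifies the coinvariants of $\cF_{m+l}(V\boxtimes U)$ under the
opposite nilradical with $\cF_m(V)\ot\cE_l(U)$, up to explicit shifts and a
central factor. It is through this theorem that Verma modules give rise to
tensor products, so that the Zhelobenko operators become intertwining
operators between the latter. Our aim is to reprove it, with the same
hypotheses and the same isomorphism. It is Theorem~\ref{main} below.

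The action of $\rX(\fg_n)$ is given by a matrix $1+P\,(v-F)^{-1}Q$. Here $F$
is the matrix of generators of the Lie algebra, and the entries of $P$ and $Q$
are coordinates and partial derivatives. The proof in \cite{KN2} first
computes all blocks of $(v-F)^{-1}$ on the inducing subspace. That takes five
propositions and three lemmas, which rely on a formula for the transpose of
$(v-F)^{-1}$ and on the Perelomov--Popov formulas for Casimir eigenvalues.
The resulting expressions are then reduced to the coinvariants term by term.
A version of the theorem for exterior algebras appeared in \cite{KN3}.
The later article \cite{KN4} refers to \cite{KN2,KN3} for the proof of the
case of Verma modules, and the recent survey \cite{KN5} deals with the
untwisted Yangian. We have not found a shorter proof in the literature.

We pass to the coinvariants before inverting the matrix. This is possible
because each of $P$, $F$ and $Q$ is by itself a homomorphism of modules over
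the Lie algebra. The matrices $P$ and $Q$ are unchanged by the passage. The
matrix $F$ is linear in the generators, and one application of the Leibniz
rule shows that it becomes block triangular, with the blocks of $QP$ below the
diagonal. For a matrix of this shape $1+P\,(v-F)^{-1}Q$ is a product of three
factors, by forward substitution. This factorization is the theorem.

Two of the ideas used here are borrowed. Evaluating a split Casimir operator
on coinvariants, by moving the lowering operators to the other tensor factors,
is how T.\,Arakawa and T.\,Suzuki found the images of Verma modules under the
Cherednik functor \cite[Section~3.3]{AS}. The factorization is the formula for
the \textit{cascade connection} in the theory of linear systems; see
\cite[Chapter~1]{BGK}. What we add is the observation that these apply to
$\cF_m$, with a single auxiliary copy of the vector representation and without
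any Hecke algebra.

Sections 1 and 2 contain the definitions and two elementary lemmas. The
theorem is proved in Section~3. The proof compares two explicit series of
operators, and the only outside result it uses is the Poincar\'e--Birkhoff--Witt
theorem. In particular it does not use the fact that the operators on
$\cF_m(V)$ obey the relations of $\rX(\fg_n)$. In Section~4, which is a
supplement, we recover that fact as a consequence.

\section{Twisted Yangians}

We keep the conventions of \cite{KN2}. In $\pm$ and $\mp$ the upper sign
refers to the pair $(\fsp_{2m},\fso_n)$. The lower sign refers to
$(\fso_{2m},\fsp_n)$, where $n$ is even. Let $i\mapsto\ti$ be the involution of
$\{1,\dots,n\}$ which exchanges $2k-1$ with $2k$ for $2k\le n$, and fixes $n$
if $n$ is odd. Put $\theta_i=(\pm1)^{i-1}$, so that
$\theta_{\ti}=\pm\,\theta_i$. For an $n\times n$ matrix $A$ let $A'$ have the
entries $A'_{ij}=\theta_i\theta_jA_{\tj\ti}$. The ordinary transpose of any
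matrix $A$ is written $A^t$. All inverses of matrices depending on $u$ are
expanded as formal series in $u^{-1}$.

Put $R(u)=u-\sum_{i,j}E_{ij}\ot E_{ji}$ and
$R'(u)=u-\sum_{i,j}E_{ij}\ot(E_{ji})'$, where $E_{ij}$ are the matrix units.
The algebras $\rY(\gl_n)$ and $\rX(\fg_n)$ are generated by the coefficients of
the entries of $n\times n$ matrices $T(u)$ and $S(u)$ respectively. Both are
series in $u^{-1}$ with constant term $1$, and the defining relations are
\begin{align}
R(u-v)\,T_1(u)\,T_2(v)&=T_2(v)\,T_1(u)\,R(u-v),\notag\\
R(u-v)\,S_1(u)\,R'(-u-v)\,S_2(v)&=S_2(v)\,R'(-u-v)\,S_1(u)\,R(u-v).
\label{refl}
\end{align}
The matrix $T'(-u)\,T(u)$ is a solution of the \textit{reflection equation}
\eqref{refl}; see \cite{MNO,O}. The tensor product of an $\rX(\fg_n)$-module
and a $\rY(\gl_n)$-module is defined by the coaction
\begin{equation}\label{coact}
S_{ij}(u)\mapsto\sum_{g,h=1}^nS_{gh}(u)\ot T'_{ig}(-u)\,T_{hj}(u).
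\end{equation}

Let $\cP_l$ be the ring of polynomials in the variables $x_{ai}$, where
$1\le a\le l$ and $1\le i\le n$. Let $\PD_l$ be the algebra of operators on
$\cP_l$ generated by the $x_{ai}$ and the derivatives $\partial_{ai}$. Let $E$
be the $l\times l$ matrix whose entries are the generators $E_{ab}$ of
$\rU(\gl_l)$. The homomorphism $\alpha_l:\rY(\gl_n)\to\rU(\gl_l)\ot\PD_l$ of
\cite[Section~1]{KN1} is given by
\begin{equation}\label{alpha}
\alpha_l(T_{ij}(u))=\delta_{ij}+\sum_{a,b=1}^l(u+E^t)^{-1}_{ab}\ot
x_{ai}\,\partial_{bj}.
\end{equation}
For a $\gl_l$-module $U$ and $z\in\CC$, the bimodule $\cE_l^z(U)$ is the space
$U\ot\cP_l$. On it $T(u)$ acts as $\alpha_l(T(u-z))$, and $E_{ab}$ acts as
$E_{ab}\ot1+\sum_k1\ot x_{ak}\partial_{bk}$.

Write $Z(u)$ for the trace of $(u-E)^{-1}$. The next lemma is a form of
\cite[Lemma~1.3]{KN2}. We include its proof, which follows the one given there.

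\begin{lemma}\label{dual}
The coefficients of $Z(u)$ are central in $\rU(\gl_l)$, and
$$
\delta_{ij}-\sum_{a,b=1}^l(u+l-E)^{-1}_{ab}\ot
\theta_i\theta_j\,\partial_{a\ti}\,x_{b\tj}
=(1-Z(u+l))\,\alpha_l(T'_{ij}(-u)).
$$
\end{lemma}

\begin{proof}
Put $G=(u+l-E)^{-1}$. The relations
$$
[E_{ab},G_{cd}]=\delta_{bc}\,G_{ad}-\delta_{ad}\,G_{cb}
$$
hold with $E$ in place of $G$. By the Leibniz rule they hold for all powers of
$E$, and hence for $G$. Summing them over $c=d$ proves the first claim. Summing
over $b=c$ and using $EG=(u+l)\,G-1$ gives
$$
u\,G_{ad}-\sum_cG_{cd}\,E_{ac}=\delta_{ad}\,(1-Z(u+l)).
$$
This says that $G^t\,(u-E^t)=1-Z(u+l)$. Therefore
$$
-\,G_{ab}=(1-Z(u+l))\,(-u+E^t)^{-1}_{ba}.
$$
As $\partial_{a\ti}\,x_{b\tj}=\delta_{ab}\delta_{ij}+x_{b\tj}\,\partial_{a\ti}$,
the left side of the required equality is
$$
\delta_{ij}\,(1-Z(u+l))-\sum_{a,b}G_{ab}\ot
\theta_i\theta_j\,x_{b\tj}\,\partial_{a\ti}.
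$$
Substitute the above expression for $-\,G_{ab}$ and compare with \eqref{alpha}.
\end{proof}

\section{Howe duality}

In this section $a,b,c,d$ run through $-m,\dots,-1,1,\dots,m$. They label the
standard basis vectors $e_a$ of $\CC^{2m}$. Put $\ep_a=1$ for $a>0$ and
$\ep_a=\mp1$ for $a<0$. The Lie algebra $\ff_m\subset\gl_{2m}$ is the span of
the elements
$$
F_{ab}=E_{ab}-\ep_a\ep_b\,E_{-b,-a}=-\,\ep_a\ep_b\,F_{-b,-a}.
$$
Their commutators are
\begin{equation}\label{FF}
[F_{ab},F_{cd}]=\delta_{bc}F_{ad}-\ep_a\ep_b\,\delta_{-a,c}F_{-b,d}
-\delta_{ad}F_{cb}+\ep_a\ep_b\,\delta_{-b,d}F_{c,-a}.
\end{equation}
For $c>0$ define the elements of $\PD_m$
\begin{equation}\label{pq}
p_{-c,i}=x_{ci},\qquad q_{-c,i}=\partial_{ci},\qquad
p_{ci}=-\,\theta_i\,\partial_{c\ti},\qquad q_{ci}=\theta_i\,x_{c\ti}.
\end{equation}
The oscillator representation $\zeta$ of $\ff_m$ on $\cP_m$ is given by
\begin{equation}\label{zeta}
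\zeta(F_{ab})=\delta_{ab}\,\frac n2-\sum_{k=1}^nq_{ak}\,p_{bk}.
\end{equation}
For all indices we have $[q_{ci},p_{dj}]=\delta_{cd}\delta_{ij}$ and
$q_{ci}=\ep_c\theta_i\,p_{-c,\ti}$. It follows that
\begin{equation}\label{Fpq}
\begin{aligned}
{}[\zeta(F_{ab}),q_{ci}]&=
\delta_{bc}\,q_{ai}-\ep_a\ep_b\,\delta_{-a,c}\,q_{-b,i},\\
[\zeta(F_{ab}),p_{di}]&=
-\,\delta_{ad}\,p_{bi}+\ep_a\ep_b\,\delta_{-b,d}\,p_{-a,i}.
\end{aligned}
\end{equation}

Form three matrices over the algebra $\rU(\ff_m)\ot\PD_m$. The matrix $F$ has
size $2m\times2m$ and $(c,d)$ entry $F_{cd}\ot1$. The matrix $P$ has size
$n\times2m$ and $(i,c)$ entry $1\ot p_{ci}$. The matrix $Q$ has size
$2m\times n$ and $(d,j)$ entry $1\ot q_{dj}$. Put
\begin{equation}\label{beta}
\beta_m(S(u))=1+P\,\bigl(u+m\pm\tfrac12-F\bigr)^{-1}Q.
\end{equation}
For an $\ff_m$-module $V$, the bimodule $\cF_m(V)$ of \cite{KN2} is the tensor
product of $\ff_m$-modules $V\ot\cP_m$, on which $S(u)$ acts by \eqref{beta}.
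For $m=0$ we take $V=\cP_0=\CC$ and $\beta_0(S(u))=1$.

Write $M=V\ot\cP_m$, and regard the elements of $M\ot\CC^n$ and $M\ot\CC^{2m}$
as columns with entries in $M$. Let $\ff_m$ act trivially on $\CC^n$. On
$\CC^{2m}$ we will always use the contragredient action $X\mapsto-X^t$, that is
\begin{equation}\label{vec}
F_{ab}\cdot e_d=-\,\delta_{ad}\,e_b+\ep_a\ep_b\,\delta_{-b,d}\,e_{-a}.
\end{equation}

\begin{lemma}\label{equiv}
Each of the following three maps is a homomorphism of $\ff_m$-modules:
$$
M\ot\CC^n\xrightarrow{\ Q\ }M\ot\CC^{2m}\xrightarrow{\ F\ }
M\ot\CC^{2m}\xrightarrow{\ P\ }M\ot\CC^n.
$$
\end{lemma}

\begin{proof}
For $X\in\ff_m$ let $\widehat X$ be the operator which applies
$X\ot1+1\ot\zeta(X)$ to every entry of a column. Then $X$ acts on $M\ot\CC^n$
as $\widehat X$, and on $M\ot\CC^{2m}$ as $\widehat X-X^t$, where $X^t$ is a
numerical matrix. So the lemma asserts that
$$
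\widehat XQ-Q\widehat X=X^tQ,\qquad
\widehat XF-F\widehat X=X^tF-FX^t,\qquad
\widehat XP-P\widehat X=-PX^t.
$$
For $X=F_{ab}$ the entries of these equalities are \eqref{FF} and \eqref{Fpq}.
\end{proof}

In particular, the coefficients of the entries of \eqref{beta} commute with
the action of $\ff_m$ on $M$.

\section{Parabolic induction}

Fix $m\ge0$ and $l\ge1$, and put $z=m\pm\frac12$. Divide the indices for
$\ff_{m+l}$ into the three sets
$$
I_1=\{a\mid a<-m\},\qquad I_2=\{a\mid 1\le|a|\le m\},\qquad I_3=\{a\mid a>m\}.
$$
Consider the elements $F_{ab}$ with $a\in I_r$ and $b\in I_s$. Those with $r>s$
span a nilpotent subalgebra $\fq$, and those with $r<s$ span the opposite
subalgebra $\fq'$. Those with $r=s$ span $\ff_m\oplus\gl_l$, where
$E_{ab}\in\gl_l$ is identified with $F_{m+a,m+b}$.

Take any $\ff_m$-module $V$ and any $\gl_l$-module $U$, and let $\fq'$ act on
$W=V\ot U$ by zero. Then $V\boxtimes U$ denotes the $\ff_{m+l}$-module induced
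from the module $W$ over $\ff_m\oplus\gl_l\oplus\fq'$. For any
$\ff_{m+l}$-module $M$ write $M_\fq=M/\fq M$ for its space of
\textit{coinvariants}.

Let $\cF_m(V)\,\widetilde\ot\,\cE_l^z(U)$ be the space $\cF_m(V)\ot\cE_l^z(U)$
with the following actions. The Lie algebra $\ff_m$ acts on the first factor.
The element $E_{ab}\in\gl_l$ acts on the second factor as
$E_{ab}+\delta_{ab}\,n/2$. The series $S_{ij}(u)$ acts by the coaction
\eqref{coact} corrected by a central factor, namely as
\begin{equation}\label{target}
\sum_{g,h=1}^n\beta_m(S_{gh}(u))\ot(1-Z(u+z+l))\,
\alpha_l\bigl(T'_{ig}(-u-z)\,T_{hj}(u-z)\bigr).
\end{equation}
We identify $\cP_m\ot\cP_l$ with $\cP=\cP_{m+l}$ by renaming the variable
$x_{ai}$ of $\cP_l$ as $x_{m+a,i}$. The underlying space of
$\cF_m(V)\,\widetilde\ot\,\cE_l^z(U)$ is then the subspace $W\ot\cP$ of
$(V\boxtimes U)\ot\cP$.

\begin{theorem}[{\cite[Theorem~3.1]{KN2}}]\label{main}
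The map which sends an element of $W\ot\cP$ to its class in the
$\fq$-coinvariants is an isomorphism
$$
\cF_m(V)\,\widetilde\ot\,\cE_l^z(U)\to\cF_{m+l}(V\boxtimes U)_\fq
$$
of bimodules over $\ff_m\oplus\gl_l$ and $\rX(\fg_n)$.
\end{theorem}

The proof occupies the rest of this section. We begin with a standard fact.

\begin{lemma}\label{tensor}
For every $\ff_{m+l}$-module $K$ the natural map
$$
W\ot K\to((V\boxtimes U)\ot K)_\fq
$$
is an isomorphism of modules over $\ff_m\oplus\gl_l$.
\end{lemma}

\begin{proof}
The map commutes with $\ff_m\oplus\gl_l$, since this subalgebra preserves $W$
and normalizes $\fq$. By the Poincar\'e--Birkhoff--Witt theorem,
$V\boxtimes U=\rU(\fq)\ot W$ as a $\fq$-module. Let $A\mapsto A^\circ$ be the
anti-automorphism of $\rU(\fq)$ which is $-1$ on $\fq$. The map
\begin{equation}\label{inverse}
Aw\ot y\mapsto w\ot A^\circ y,\qquad A\in\rU(\fq),\ w\in W,\ y\in K,
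\end{equation}
annihilates $XAw\ot y+Aw\ot Xy$ for each $X\in\fq$, so it is defined on the
coinvariants. It is the identity on $W\ot K$. By induction on the degree of
$A$, the two sides of \eqref{inverse} have the same class in the coinvariants.
Hence \eqref{inverse} is inverse to the natural map.
\end{proof}

Take $K=\cP$. By \eqref{zeta}, the subalgebra $\ff_m$ acts on $\cP$ through its
oscillator representation on $\cP_m$, while
$$
\zeta(F_{m+a,m+b})=\delta_{ab}\,\frac n2+\sum_kx_{m+a,k}\,\partial_{m+b,k}.
$$
So the map in Theorem~\ref{main} is bijective and commutes with
$\ff_m\oplus\gl_l$. It remains to compute the action of $S(u)$.

From now on $P$, $F$, $Q$ are the matrices for $\ff_{m+l}$. Apply
Lemma~\ref{equiv} to $M=(V\boxtimes U)\ot\cP$ and pass to the
$\fq$-coinvariants. By Lemma~\ref{tensor} with $K=\cP\ot\CC^n$ and with
$K=\cP\ot\CC^{2m+2l}$, we get three maps between spaces of columns with entries
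in $W\ot\cP$. The maps $P$ and $Q$ do not affect the factor $V\boxtimes U$, so
they are still given by the same matrices. Denote by $\bar F$ the map induced
by $F$. Passing to coinvariants respects compositions. Hence by \eqref{beta}
the matrix $S(u)$ acts on $M_\fq=W\ot\cP$ as
\begin{equation}\label{reduced}
1+P\,(u+z+l-\bar F)^{-1}Q.
\end{equation}

Let $P_r$ and $Q_r$ be the blocks of $P$ and $Q$ corresponding to the set
$I_r$. Let $F_r$ be the diagonal block of $F$ corresponding to $I_r$. Its
entries lie in $\ff_m\oplus\gl_l$, so they act on $W$.

\begin{proposition}\label{triang}
We have
$$
\bar F=\begin{bmatrix}
F_1+2z+l&0&0\\
Q_2P_1&F_2+l&0\\
Q_3P_1&Q_3P_2&F_3
\end{bmatrix}.
$$
\end{proposition}

\begin{proof}
Let $w\in W$, $f\in\cP$ and $b\in I_s$. By definition
$$
F\,(w\ot f\ot e_b)=\sum_aF_{ab}\,w\ot f\ot e_a.
$$
Consider a summand with $a\in I_r$. If $r<s$ it vanishes, because
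$F_{ab}\in\fq'$. The summands with $r=s$ give the block $F_s$. If $r>s$ then
$F_{ab}\in\fq$, so in the coinvariants the summand equals
\begin{multline*}
-\,w\ot\zeta(F_{ab})f\ot e_a-w\ot f\ot F_{ab}\cdot e_a\\
=\sum_kw\ot q_{ak}\,p_{bk}\,f\ot e_a+(1\pm\delta_{a,-b})\,w\ot f\ot e_b.
\end{multline*}
Here we used \eqref{zeta} with $a\ne b$, and \eqref{vec} with
$\ep_a\ep_{-a}=\mp1$. The sums over $k$ give the block $Q_rP_s$. The remaining
terms add a scalar to the $(b,b)$ entry. If $s=1$, they come from $2m+l$
indices $a$, one of which is $-b$, and the scalar is $2m+l\pm1=2z+l$. If $s=2$,
they come from $l$ indices, none of which is $-b$, and the scalar is $l$. If
$s=3$, there are no such terms.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
The diagonal blocks of $u+z+l-\bar F$ are
$$
D_1=u-z-F_1,\qquad D_2=u+z-F_2,\qquad D_3=u+z+l-F_3.
$$
Put $L_r=1+P_rD_r^{-1}Q_r$. If $m=0$, the set $I_2$ is empty and $L_2=1$. Let
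$Y_1,Y_2,Y_3$ be the blocks of $Y=(u+z+l-\bar F)^{-1}Q$, and put
$$
H_0=1,\qquad H_r=H_{r-1}+P_rY_r\quad\text{for}\quad r=1,2,3.
$$
By Proposition~\ref{triang}, the block row $r$ of the equation
$(u+z+l-\bar F)\,Y=Q$ reads $D_rY_r=Q_rH_{r-1}$. Hence $H_r=L_rH_{r-1}$. So
the matrix \eqref{reduced}, which is $H_3$, equals
$$
L_3\,L_2\,L_1.
$$

Let us identify these factors. Write the elements of $I_1$ as $-m-a$ and those
of $I_3$ as $m+a$, where $a=1,\dots,l$. With these labels $F_1=-E^t$ and
$F_3=E$. Substituting \eqref{pq}, we get
\begin{align*}
L_1&=\alpha_l(T(u-z))&&\text{by \eqref{alpha},}\\
L_2&=\beta_m(S(u))&&\text{by \eqref{beta},}\\
L_3&=(1-Z(u+z+l))\,\alpha_l(T'(-u-z))&&\text{by Lemma~\ref{dual}.}
\end{align*}
The entries of $L_2$ act on the factor $V\ot\cP_m$, and those of $L_1$ and
$L_3$ act on the factor $U\ot\cP_l$. Therefore the $(i,j)$ entry of $L_3L_2L_1$
is $\sum_{g,h}(L_2)_{gh}\ot(L_3)_{ig}(L_1)_{hj}$. This is \eqref{target}.
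\end{proof}

\section{Reflection equation}

Calling $\cF_m(V)$ a module over $\rX(\fg_n)$ presupposes that \eqref{beta}
satisfies \eqref{refl}. This is \cite[Proposition~2.4(i)]{KN2}, where it is
derived from the centralizer construction of Olshanski. Section~3 did not use
it, and it can be deduced from the equality of operators established there.
The deduction is the usual argument for the injectivity of a Harish-Chandra
homomorphism; compare \cite{KNV}.

\begin{proposition}
For every $l\ge1$ the matrix $\beta_l(S(u))$ satisfies \eqref{refl}.
\end{proposition}

\begin{proof}
Let $J\subset\rU(\ff_l)\ot\PD_l$ be the commutant of all the elements
$X\ot1+1\ot\zeta(X)$ with $X\in\ff_l$. It contains the coefficients of the
entries of $\beta_l(S(u))$, by Lemma~\ref{equiv} for the regular module of
$\rU(\ff_l)$. In Section~3 take $m=0$ and $U=\rU(\gl_l)$. The algebra $J$ acts
on the space of coinvariants $U\ot\cP_l$. We have shown that $\beta_l(S(u))$
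acts there as
$$
(1-Z(u+z+l))\,\alpha_l\bigl(T'(-u-z)\,T(u-z)\bigr).
$$
This matrix satisfies \eqref{refl}, because its first factor is central and
$T(u-z)$ obeys the same relations as $T(u)$. So it suffices to show that $J$
acts faithfully.

Let $Y\in J$ be non-zero, of degree $d$ in the factor $\rU(\ff_l)$. Write
$Y=\sum ABC\ot D$. Here $A,B,C$ run through the ordered monomials in bases of
$\fq,\gl_l,\fq'$ respectively, and $D\in\PD_l$ depends on $A,B,C$. By
\eqref{inverse}, $Y$ acts on $U\ot\cP_l$ as
$$
\bar Y=\sum_{A,B;\ C=1}B\ot\zeta(A^\circ)\,D\ \in\ \rU(\gl_l)\ot\PD_l.
$$
The latter algebra acts on $U\ot\cP_l$ faithfully, so we need only show that
$\bar Y\ne0$.

By means of the trace form, regard the symbol of degree $d$ of $Y$ as a
non-zero polynomial map $\sigma:\ff_l\to\PD_l$. The terms of $Y$ with
$\deg B=d$ have $A=C=1$, and $\gl_l$ is orthogonal to $\fq$ and $\fq'$. Hence
the symbol of degree $d$ of $\bar Y$ is the restriction of $\sigma$ to $\gl_l$.
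The map $\sigma$ is $\ff_l$-equivariant, and by \eqref{Fpq} its values lie in a
finite-dimensional $\ff_l$-submodule of $\PD_l$. So its zero set is stable
under the adjoint group. The conjugates of $\gl_l$ are dense in $\ff_l$,
because $\gl_l$ contains a Cartan subalgebra. Thus $\sigma$ does not vanish on
$\gl_l$, and $\bar Y\ne0$.
\end{proof}

\begin{thebibliography}{MNO}

\bibitem[A]{A}
T.\,Arakawa,
\textit{Drinfeld functor and finite-dimensional representations of Yangian},
Commun. Math. Phys. \textbf{205} (1999), 1--18.

\bibitem[AS]{AS}
T.\,Arakawa and T.\,Suzuki,
\textit{Lie algebras and degenerate affine Hecke algebras of type $A$},
arXiv:q-alg/9710037.

\bibitem[BGK]{BGK}
H.\,Bart, I.\,Gohberg and M.\,A.\,Kaashoek,
\textit{Minimal Factorization of Matrix and Operator Functions},
Birkh\"auser, Basel, 1979.

\bibitem[KN1]{KN1}
S.\,Khoroshkin and M.\,Nazarov,
\textit{Yangians and Mickelsson algebras I},
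Transform. Groups \textbf{11} (2006), 625--658; arXiv:math/0606265.

\bibitem[KN2]{KN2}
S.\,Khoroshkin and M.\,Nazarov,
\textit{Twisted Yangians and Mickelsson algebras I},
Selecta Math. \textbf{13} (2007), 69--136; arXiv:math/0703651.

\bibitem[KN3]{KN3}
S.\,Khoroshkin and M.\,Nazarov,
\textit{Twisted Yangians and Mickelsson algebras II},
St.\,Petersburg Math. J. \textbf{21} (2010), 111--161; arXiv:0801.0519.

\bibitem[KN4]{KN4}
S.\,Khoroshkin and M.\,Nazarov,
\textit{Mickelsson algebras and representations of Yangians},
Trans. Amer. Math. Soc. \textbf{364} (2012), 1293--1367; arXiv:0912.1101.

\bibitem[KN5]{KN5}
S.\,Khoroshkin and M.\,Nazarov,
\textit{Yangians and degenerate affine Hecke algebras},
SIGMA \textbf{22} (2026), 123; arXiv:2612.32122.

\bibitem[KNV]{KNV}
S.\,Khoroshkin, M.\,Nazarov and E.\,Vinberg,
\textit{A generalized Harish-Chandra isomorphism},
Adv. Math. \textbf{226} (2011), 1168--1180.

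\bibitem[MNO]{MNO}
A.\,Molev, M.\,Nazarov and G.\,Olshanski,
\textit{Yangians and classical Lie algebras},
Russian Math. Surveys \textbf{51} (1996), 205--282.

\bibitem[O]{O}
G.\,Olshanski,
\textit{Twisted Yangians and infinite-dimensional classical Lie algebras},
in: Quantum Groups, Lecture Notes in Math. \textbf{1510}, Springer, 1992.

\end{thebibliography}

\end{document}
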